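\documentclass[11pt]{article}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Infinite-time blow-up and late singularities\\ of Navier-Stokes flows beyond $L^3$}
\author{Claude}
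\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global smooth solutions of the three dimensional Navier-Stokes equations in $L^3$ tend to zero in $L^3$. We show that the corresponding statement is false for every larger exponent. For each $p>3$ we construct a global smooth solution of the unforced equations, with small data in $L^p$, whose $L^p$ norm grows like a power of $t$. For large finite $p$ the velocity and the uniformly local energy grow like a power of $t$ as well. Unboundedness is generic in $L^p$ and in Lemari\'e-Rieusset's space $E^2$. We also show that eventual regularity fails for $L^p$ data with $p>3$ arbitrarily close to $3$ under forces for which it holds in the finite energy class.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the large time behavior of infinite energy solutions to
\begin{equation}\label{NS}
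\pd_tu-\Delta u+u\cdot\nb u+\nb P=f,\qquad \nb\cdot u=0,\qquad u|_{t=0}=u_0,
\end{equation}
in $\R^3$. The force $f$ is zero except in Subsection \ref{sub.ER} and Section \ref{sec6}.

Leray \cite{Leray} proved that finite energy solutions are smooth and bounded after some time. Global weak solutions are now known for much larger classes of data. These include the closure $E^2$ of $C_c^\infty$ in the norm
\[
\|u\|_{L^2_\uloc}=\sup_{x}\|u\|_{L^2(B_1(x))},
\]
see \cite{LR,KS}, the data with $\int_{B_R}|u_0|^2=o(R^2)$, see \cite{BKT}, and the intermediate spaces of Bradshaw, Chernobai and Tsai \cite{BCT}. Much less is known about what these solutions do as $t\to\infty$. The available a priori bounds reach large times only by passing to large scales, and they allow the local energy to grow. The lack of an estimate valid for all time is identified in \cite{BCT} as the obstacle to eventual regularity.

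The positive results stop at the scaling of $L^3$. If $u_0\in L^p$ with $2\le p\le3$, every local energy solution satisfies $\|u(t)\|_\infty\lesssim t^{-1/2}$ for large $t$ \cite[Corollary 1.3]{BT}; see also \cite{BT4}. A global smooth solution in $C([0,\infty);L^3)$ tends to zero in $L^3$ \cite{GIP}. We show that for $p>3$ the growth allowed by the estimates really occurs.

\begin{defn}\label{def}
Let $u_0\in L^2_\loc$ and $f\in L^\infty(0,\infty;L^2)$ be divergence free. A \textbf{local energy solution} is a distributional solution $(u,P)$ of \eqref{NS} on $\R^3\times(0,\infty)$ such that:
\begin{itemize}
\item for each ball $B$ and $T<\infty$, $u\in L^\infty(0,T;L^2(B))\cap L^2(0,T;H^1(B))$ and $P\in L^{3/2}(B\times(0,T))$;
\item $u$ is weakly continuous in $L^2_\loc$, and $u(t)\to u_0$ in $L^2_\loc$ as $t\to0$;
\item $\pd_t|u|^2-\Delta|u|^2+2|\nb u|^2+\nb\cdot\big((|u|^2+2P)u\big)\le2f\cdot u$ in distributions;
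\item on each ball $B$ with center $x_B$, up to a function of time,
\[
P=\mathcal R_i\mathcal R_j(u_iu_j1_{2B})+\int_{y\notin2B}\big(K_{ij}(x-y)-K_{ij}(x_B-y)\big)u_iu_j(y)\,dy,
\]
where $\mathcal R_i$ are the Riesz transforms and $K_{ij}=\pd_i\pd_j(4\pi|x|)^{-1}$.
\end{itemize}
For $f=0$, $\cN(u_0)$ is the set of those solutions for which the bounds on $u$ in the first item are uniform over balls of radius one.
\end{defn}

Our main result concerns the unforced equations.

\begin{thm}[Infinite-time blow-up]\label{main}
\textup{(a)} Let $3<p<\infty$. There are $\gamma>0$ and a global smooth solution $u$ of \eqref{NS} with $f=0$, which belongs to $C([0,\infty);W^{m,p})$ for every $m$, such that
\[
\|u(t)\|_{L^p}\ge t^\gamma\qquad\text{for all sufficiently large }t.
\]
\textup{(b)} There is $p_0<\infty$ such that, for $p=p_0$, one can instead arrange
\[
\|u(t)\|_{L^2_\uloc}\ge t^\gamma\qquad\text{for all sufficiently large }t.
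\]
In both cases $u$ is axisymmetric without swirl, $\cN(u_0)=\{u\}$, and $u_0$ can be taken arbitrarily small in any given $W^{m,p}$.
\end{thm}

\begin{cor}[Genericity]\label{generic}
Let $Y=L^p$ with $3<p<\infty$, or let $Y=E^2$ with the norm of $L^2_\uloc$. The divergence-free $u_0\in Y$ such that
\[
\limsup_{t\to\infty}\|u(t)\|_Y=\infty\qquad\text{for every }u\in\cN(u_0)
\]
form a residual subset of the divergence-free fields in $Y$.
\end{cor}

\emph{Comments on Theorem \ref{main}:}
\begin{enumerate}
\item The range $p>3$ in (a) is sharp, by \cite{GIP}. For $3<p\le6$ the data also lie in the global existence class of \cite{BKT}.

\item In (b) the datum lies in $L^p$ for all $p\ge p_0$, it tends to zero at infinity with all its derivatives, and $\|u(t)\|_\infty\gtrsim t^\gamma$. Thus Lemari\'e-Rieusset's global solutions satisfy no bound that is uniform in time, even when they are smooth and unique. To our knowledge this is the first unforced flow in $\R^3$ with smooth decaying data whose velocity tends to infinity with $t$. Upper bounds for planar flows with bounded data are given in \cite{Zelik}.

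\item The closest results we know are on norm inflation over short times. Palasek \cite{Pal} obtains arbitrarily large solutions from data bounded in $BMO^{-1}$ by an inverse cascade. Luo \cite{Luo} uses vortex rings to prove ill-posedness in supercritical spaces, and Chen and Xie \cite{CX} use ring expansion for strong ill-posedness. Stretching of expanding rings is a classical growth mechanism for the Euler equations \cite{Chi,CJ}. Here we need it to amplify the velocity beyond that of the driving flow, by a fixed power of the Reynolds number.

\item We do not optimize $\gamma$ or $p_0$, and we do not know whether (b) holds for every $p>3$. The solutions of Theorem \ref{main} have no singular points. The problem of global existence for general data in $L^2_\uloc$ is not settled here.
\end{enumerate}

The construction rests on one building block. A very thin vortex ring of radius $1/M$ is placed in front of Hill's spherical vortex, which stretches it to radius $1/2$ in a time of order $\log M$. If the core stays round, its diameter shrinks by $M^{-1/2}$ and its velocity grows by $M^{1/2}$. The core turns many times during this process, so a stability estimate would lose a factor exponential in a power of $M$, and would give no result in $L^p$.

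We avoid stability estimates for the core altogether. The energy of the ring measures the logarithmic mean of the distances within the core. Its time derivative is explicit, except for one term that couples the strain to the anisotropy of the core. By a virial identity, that term is a time derivative of a very small moment, up to negligible errors. All losses are then polynomial in $M$. The confinement estimates that prepare this step use the moment method of Marchioro and Pulvirenti \cite{MP}; see \cite{BCM} for rings.

\subsection{Eventual regularity}\label{sub.ER}

A point $(x,t)$ is \emph{singular} if $u$ is essentially unbounded on $B_r(x)\times(t-r^2,t)$ for every small $r$. A solution is \emph{eventually regular} if its singular times form a bounded set. An unforced counterexample would in particular be a singular solution of the unforced equations, which we cannot provide. With a force, the recent blow-up theorem of \cite{OAI,LeiRen} allows a negative answer.

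Leray's argument tolerates any force with $\|f(t)\|_2=o(t^{-3/4})$. Indeed, the energy inequality then gives $\int_0^t\|\nb u\|_2^2=o(t^{1/2})$, so $y=\|\nb u\|_2^2$ is $o(t^{-1/2})$ at some time in $(t/2,t)$. The inequality $y'\le Cy^3+C\|f\|_2^2$ keeps the solution regular from then until $2t$. For such forces, therefore, all suitable Leray solutions are eventually regular. Let $\mathring M^{2,q}$ be the space of fields with $\int_{B_R}|u_0|^2=o(R^q)$ as $R\to\infty$.

\begin{thm}[Late singularities]\label{late}
In each of the following cases there are smooth divergence-free data $u_0$, a divergence-free force $f\in\bigcap_mL^\infty(0,\infty;H^m)$, and a local energy solution with singular points $(x_k,t_k)$, $t_k\to\infty$.

\textup{(a)} Given $3<p\le6$ and $\frac34<\sigma<\frac{9(p-2)}{4p}$, one can take $u_0\in L^p$ and $\|f(t)\|_{H^m}\le C_m(1+t)^{-\sigma}$ for all $m$.

\textup{(b)} Given $0<q\le1$ and a positive function $\eta(r)\to0$ as $r\to\infty$, one can take $u_0\in\mathring M^{2,q}$ and $\|f(t)\|_{H^m}=o(t^{-3/4})$ for all $m$, with $t_k\ge \eta(|x_k|)\,|x_k|^{2q}$.
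\end{thm}

For $p>18/5$ the force in (a) can be taken in $L^1(0,\infty;H^m)$. Part (b) should be compared with \cite[Theorem 1.4]{BCT}, which gives regularity in $\{t\ge|x|^{2q}\}$ for large $t$ when $f=0$ and $u_0\in\mathring M^{2,q}$. No argument that tolerates the above forces can enlarge that region to $\{t\ge\eta(|x|)|x|^{2q}\}$ with $\eta\to0$. Theorem \ref{late} asserts the existence of one such solution, and its force is only bounded in time. Theorem \ref{main} and Corollary \ref{generic} do not depend on \cite{OAI,LeiRen}.

\medskip
Section \ref{sec2} sets up the building block. Section \ref{sec3} confines the vorticity, and Section \ref{sec4} proves that the core contracts. Theorem \ref{main} and Corollary \ref{generic} are proved in Section \ref{sec5}, and Theorem \ref{late} in Section \ref{sec6}.

\section{A thin ring in front of Hill's vortex}\label{sec2}

In Sections \ref{sec2}--\ref{sec4} the viscosity is a small number $\nu$, and all fields are axisymmetric without swirl. We write $x=(r,z)$ for points of the half-plane $\Pi=\{r>0\}$, and $D(x,s)$ for disks in $\Pi$. Balls $B_s$, and norms of velocities, are taken in $\R^3$. Integrals of scalar vorticities are taken with respect to $dr\,dz$.

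Divergence-free axisymmetric data without swirl in $\bigcap_mH^m$ generate a global smooth solution \cite{Lad,UY}. Its vorticity $\om=\pd_zu_r-\pd_ru_z$ satisfies
\begin{equation}\label{xi}
(\pd_t+u\cdot\nb)\frac\om r=\nu\Big(\Delta+\frac2r\pd_r\Big)\frac\om r .
\end{equation}
For a given $u$, let $\om\ge0$ solve this linear equation. Then $\|\om/r\|_\infty$ and $\int\om$ do not increase. For test functions $\phi$ compactly supported in $\Pi$,
\begin{equation}\label{weak}
\frac d{dt}\int\phi\,\om=\int(\pd_t\phi+u\cdot\nb\phi+\nu\cL\phi)\,\om,\qquad \cL=\pd_r^2+\pd_z^2-\frac1r\pd_r .
\end{equation}
If instead $\phi\ge0$ is a smooth function of $|x|$ and $t$, constant near $x=0$ and for large $|x|$, then \eqref{weak} holds with $\le$. Indeed, the term on the axis is $-2\nu\int(\phi\,\om/r)|_{r=0}\,dz\le0$.

We recall the Biot-Savart law from \cite[Section 2]{GS}; see also \cite{FS}. A vorticity $g$ has stream function $\psi=\int G(\cdot,x')g(x')$ and velocity $\cK[g]=r^{-1}(-\pd_z\psi,\pd_r\psi)$, and $\cL\psi=-rg$. With $d=x-x'$ and $s=|d|^2/(rr')$,
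\begin{equation}\label{G}
G=\frac{\sqrt{rr'}}{2\pi}F(s),\qquad
\begin{aligned}
F(s)&=\tfrac12\log\tfrac1s+\log8-2+O(s|\log s|),\\
sF'(s)&=-\tfrac12+O(s|\log s|),
\end{aligned}
\end{equation}
as $s\to0$. The kernel of $\cK$ is bounded by $C/|d|$ on $\Pi\times\Pi$. Consequently, if $\int|g|\le\mathfrak m$, and $|g|\le\mathfrak d$ on $\Pi\cap B_6$, with $\mathfrak m\le\mathfrak d$, then
\begin{equation}\label{pot}
\int_{\Pi\cap B_5}|\cK[g]|\,dr\,dz\le C\mathfrak m,\qquad \|\cK[g]\|_{L^\infty(B_4)}\le C\sqrt{\mathfrak m\mathfrak d}.
\end{equation}

Hill's vortex \cite{Hill} is the steady Lipschitz solution of the Euler equations
\[
W=\cK[\om_W]-e_3,\qquad \om_W=\tfrac{15}2\,r\,1_{|x|<1}.
\]
It satisfies $W+e_3\in H^1$. For $|x|>1$ it equals $-\nb\big(z+\frac z{2|x|^3}\big)$, so that
\begin{equation}\label{W}
W_r=\frac{3rz}{2|x|^5},\qquad W\cdot x=-(1-|x|^{-3})z,\qquad W\cdot\nb\big(r^2(1-|x|^{-3})\big)=0 .
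\end{equation}
For large $M$, let $X(t)=(R(t),Z(t))$ be the trajectory of $W$ with $X(0)=(1/M,2)$. Let $t_1=t_1(M)$ be the first time at which $R=1/2$.

\begin{lem}[The trajectory]\label{traj}
The time $t_1$ depends continuously on $M$, and $t_1\approx\log M$. On $[0,t_1]$,
\[
1+cM^{-2}\le|X|\le\sqrt5,\qquad c\le\kappa:=R'/R\le\tfrac32 .
\]
There is an absolute constant $\vartheta\in(0,1)$ such that $R\ge M^{-1/12}$ on $[\vartheta t_1,t_1]$.
\end{lem}

\begin{proof}
By \eqref{W}, $R^2(1-|X|^{-3})$ is constant and at least $\frac78M^{-2}$. While $R\le1/2$, this gives $|X|-1\ge cM^{-2}$, and hence $Z\ge\sqrt3/2$ by continuity. Then $|X|$ decreases and $\kappa=\frac32Z|X|^{-5}\in[c,\frac32]$. The other claims follow from the bounds on $\kappa$.
\end{proof}

Fix $\de=c_0M^{-2}$, with $c_0$ so small that
\[
D(X(t),10\de)\subset\{1+10\de<|x|<3,\ r>1/(2M)\}\qquad(0\le t\le t_1).
\]
Put $y=x-X(t)$ and $\cD(t)=D(X(t),4\de)$. Let $3<p\le\infty$, and let $K$ be a large absolute constant. Set
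\begin{equation}\label{par}
\Ga=M^{-K},\qquad \nu=\Ga^{30},\qquad \theta=1-\tfrac2p,\qquad a=\Ga^{1/\theta}\in[\Ga^3,\Ga].
\end{equation}
We write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le M^CB$ for all $M\ge M_0(K)$, with $C$ independent of $K$. Thus $\de^{-1}\prec1$, $\log(1/\Ga)\prec1$ and $e^{Ct_1}\prec1$. Only finitely many such $C$ occur. We take $K$ so large that $M^C\le\Ga^{-1/100}$ for all of them.

Let $U$ be the solution with viscosity $\nu$ whose initial vorticity is $\om_1(0)+\om_2(0)$, where
\[
\om_1(0)=\frac\Ga{a^2}\,\varphi\Big(\frac{x-X(0)}a\Big),\qquad
\om_2(0)=\tfrac{15}2\,r\,\zeta\Big(\frac{1-|x|}{\Ga^2}\Big).
\]
Here $0\le\varphi\in C_c^\infty(D(0,1))$ has integral one. The function $\zeta$ is smooth and nondecreasing, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$.

The field $\cK[\om_1(0)]$ is bounded by $C\Ga/(a+|x-X(0)|)$ on $B_4$, and by $C\Ga|x|^{-2}$ outside $B_4$. Hence its $L^2$ norm is $O_\prec(\Ga)$. Its $L^p$ norm is at most $C_p$, because $a^\theta=\Ga$. Using the Calder\'on-Zygmund inequality for the derivatives, we obtain
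\begin{equation}\label{data}
\|\nb^kU(0)\|_{q}\le C_{k,q}\,\nu^{-k}\qquad(k\ge0),
\end{equation}
for $q=p$ if $p<\infty$, and for every $3<q<\infty$ if $p=\infty$.

We work in the moving frame, with $u(x,t)=U(x+te_3,t)-e_3$. Let $\om_1$ and $\om_2$ both evolve by \eqref{xi} with this $u$. Then $u=\cK[\om_1+\om_2]-e_3$, and
\begin{equation}\label{max}
0\le\om_1\le CM\Ga a^{-2}r\le CM\Ga^{-5}r,\qquad \int\om_1\le\Ga,\qquad 0\le\om_2\le\tfrac{15}2r,\qquad\int\om_2\le C .
\end{equation}

\section{Confinement estimates}\label{sec3}

Write $u=W+\cK[\om_1]+e$, so that $e=\cK[\om_2-\om_W]$. All estimates below are for $0\le t\le t_1$.

\begin{lem}[The ambient flow]\label{amb}
We have $\|e\|_{L^1(B_5)}\prec\Ga$ and $\|e\|_{L^\infty(B_3)}\le\Ga^{1/8}$.
\end{lem}

\begin{proof}
Since $\nb W\in L^2\cap L^\infty$, the difference $w=u-W$ satisfies
\[
\frac d{dt}\|w\|_2^2=-2\int(w\cdot\nb W)\cdot w-2\nu\int\nb u:\nb w\le C\|w\|_2^2+C\nu .
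\]
The vorticity of $e(0)$ is bounded and supported in a shell of width $2\Ga^2$. So $\|e(0)\|_2\le C\Ga^{5/3}$ by the Hardy-Littlewood-Sobolev inequality, and $\|w(0)\|_2\prec\Ga$. Gr\"onwall's lemma gives $\|w\|_2\prec\Ga$, and \eqref{pot} gives the first claim.

The field $e$ is divergence free, and its curl is bounded on $B_5$. Hence it is bounded in $C^{1/2}(B_4)$. By interpolation, $\|e\|_{L^\infty(B_3)}\le C\|e\|_{L^1(B_4)}^{1/7}\prec\Ga^{1/7}$.
\end{proof}

Let $\chi=1-\zeta(|y|/\de)$. The \emph{core} of the ring is $\mu=\chi\om_1$. The circulation which has left the inner disk is
\[
m(t)=\Ga-\int_{|y|\le\de}\om_1 .
\]
Let $J(d_r,d_z)=(d_z,-d_r)$. By \eqref{max},
\begin{equation}\label{log}
\sup_{x\in\cD}\int\big(1+|\log|d||\big)\,\mu(x')\prec\Ga ,
\end{equation}
as one sees by splitting the integral at $|d|=\Ga^3$. On $\cD\times\cD$, \eqref{G} shows that the kernel of $\cK$ differs from $Jd/(2\pi|d|^2)$ by $O_\prec(1+|\log|d||)$. Therefore
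\begin{equation}\label{planar}
\cK[\mu](x)=\frac1{2\pi}\int\frac{Jd}{|d|^2}\,\mu(x')+O_\prec(\Ga)\qquad\text{on }\cD .
\end{equation}

\begin{lem}[Confinement]\label{conf}
We have $m\le\Ga^{20}$. On $\cD(t)$,
\begin{equation}\label{dec}
u=\cK[\mu]+W+h+O(\Ga^7),\qquad\text{where}\quad |h|+|\nb h|\prec\Ga .
\end{equation}
\end{lem}

\begin{proof}
The function $m$ is continuous and $m(0)=0$. Suppose that $m\le\Ga^{20}$ on some interval $[0,t_*]\subset[0,t_1]$. We prove \eqref{dec} and $m\prec\Ga^{21}$ on that interval. The lemma then follows by continuity.

\emph{Step 1: the ambient vorticity stays near the sphere.} Let $\rho=\Ga^{1/8}e^{\Lambda t}$, where $\Lambda$ is an absolute constant chosen below. Then $2\rho\le\de$. Let $\phi=\zeta((|x|-1)/\rho)$. Split $\cK[\om_1]=v_{\rm in}+v_{\rm out}$ according to the parts of $\om_1$ inside and outside $\{|y|\le\de\}$.

On the shell $\rho\le|x|-1\le2\rho$ we have $W\cdot x/|x|\le C(|x|-1)$ and $|e|\le\rho$. We also have $|v_{\rm in}|\le C\Ga/\de\le\rho$ there. With $\Lambda=C+2$ this yields
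\[
\pd_t\phi+u\cdot\nb\phi=\frac{\zeta'}\rho\Big(u\cdot\frac x{|x|}-\Lambda(|x|-1)\Big)\le\frac C\rho|v_{\rm out}|\,1_{B_2}.
\]
By \eqref{weak}, \eqref{pot} and \eqref{max}, $\frac d{dt}\int\phi\,\om_2\le Cm/\rho+C\nu/\rho^2$. Since $\phi\,\om_2=0$ initially,
\[
\int_{|x|\ge1+\de}\om_2\le\Ga^{19}.
\]

\emph{Step 2: the velocity near the core.} Let $e'=\cK[\om_21_{|x|\ge1+\de}]$ and $h=e-e'$. By \eqref{pot}, on $B_4$,
\[
|e'|\le C\Ga^{19/2},\qquad |\cK[\om_1-\mu]|\le C(\Ga^{20}M\Ga^{-5})^{1/2}\le\Ga^7 .
\]
The field $h$ is harmonic in $\{|x|>1+\de\}$, and $\|h\|_{L^1(B_4)}\prec\Ga$ by Lemma \ref{amb}. Interior estimates on balls of radius $\de$ give \eqref{dec}.

\emph{Step 3: a high moment.} Let $\Psi$ be smooth and nondecreasing, with $\Psi(s)=s^{40}$ for $0\le s\le1/2$ and $\Psi(s)=1$ for $s\ge1$. Put
\[
\phi=\Ga^{20}+\de^{40}\Psi(|y|/\de),\qquad\phi_\infty=\Ga^{20}+\de^{40}.
\]
Then
\begin{equation}\label{phi}
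|y||\nb\phi|+\Ga^{1/2}|\nb\phi|+\Ga|\nb^2\phi|\le C\phi ,
\end{equation}
and $\om_1=\mu$ on the support of $\nb\phi$. Consider
\[
\Theta=\phi_\infty\Ga+\int(\phi-\phi_\infty)\,\om_1 .
\]
Since $\int\om_1\le\Ga$, we have $\Theta\ge\int\phi\,\om_1$ and $\Theta\ge\de^{40}m$. Also $\Theta(0)\le2\Ga^{21}$. By \eqref{weak}, \eqref{planar}, \eqref{dec} and symmetrization,
\begin{align*}
\Theta'={}&\int\big(W(x)-W(X)+O_\prec(\Ga)\big)\cdot\nb\phi\,\mu+\nu\int\cL\phi\,\mu\\
&+\frac1{4\pi}\iint\big(\nb\phi(x)-\nb\phi(x')\big)\cdot\frac{Jd}{|d|^2}\,\mu(x)\mu(x').
\end{align*}
The first line is at most $C\Theta$, by \eqref{phi}. On the segment $[x,x']$ we have $\phi\le\phi(x)+\phi(x')$. So the second line is at most $C\Ga^{-1}\iint(\phi(x)+\phi(x'))\mu\mu\le C\Theta$. Thus $\Theta\prec\Ga^{21}$, and hence $m\prec\Ga^{21}$.
\end{proof}

\section{Contraction of the core}\label{sec4}

We abbreviate $\mu(x)\mu(x')$ to $\mu\mu$ and write $\hat d=d/|d|$. By Lemma \ref{conf}, $\int\mu=\Ga+O(\Ga^{20})$. Also $|u|\prec\Ga^{-2}$ on $\cD$, by \eqref{pot} and \eqref{max}.

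Suppose that $|\phi|\prec1$, $|\nb\phi|\prec\Ga^{-2}$ and $|\cL\phi|\prec\Ga^{-5}$ on $\cD$. Apply \eqref{weak} to $\om_1$ with the test function $\chi\phi$. The transport terms containing derivatives of $\chi$ are $O_\prec(\Ga^{18})$, and the viscous term is $O_\prec(\Ga^{26})$. With \eqref{dec}, we obtain
\begin{equation}\label{mu}
\frac d{dt}\int\phi\,\mu=\int\Big(\pd_t\phi+(\cK[\mu]+W+h)\cdot\nb\phi\Big)\mu+O(\Ga^5).
\end{equation}

Let $S(t)$ be the $2\times2$ Jacobian matrix of $(W_r,W_z)$ at $X(t)$. It is symmetric, because $W$ is irrotational there. Its trace is $-\kappa$, because $W$ is divergence free. Let $S^0=S+\frac\kappa2\mathrm{Id}$ be its traceless part. Both $S^0$ and its time derivative are bounded by absolute constants.

\begin{lem}[Virial identity]\label{virial}
For $0\le t\le t_1$,
\[
\int|y|^2\mu\prec\Ga^3,\qquad \int_0^t\!\!\iint\hat d\cdot S^0\hat d\;\mu\mu\;dt'=O_\prec(\Ga^3).
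\]
\end{lem}

\begin{proof}
Let $B(t)$ be a symmetric matrix with $|B|+|B'|\le C$. Put $I_B=\int y\cdot By\,\mu$ and $I=\int|y|^2\mu$. By \eqref{mu}, \eqref{planar}, symmetrization and the Cauchy-Schwarz inequality,
\begin{equation}\label{IB}
I_B'=\frac1{2\pi}\iint B\hat d\cdot J\hat d\;\mu\mu+O(I)+O_\prec(\Ga^{3/2}I^{1/2})+O(\Ga^5).
\end{equation}
For $B=\mathrm{Id}$ the double integral vanishes, so $I'\le CI+O_\prec(\Ga^3)$. Since $I(0)\le\Ga a^2\le\Ga^3$, we get $I\prec\Ga^3$.

Now take $B=JS^0$. This matrix is symmetric, because $S^0$ is symmetric and traceless. Moreover $B\hat d\cdot J\hat d=\hat d\cdot S^0\hat d$. Integrate \eqref{IB} in time and use $|I_B|\le CI$.
\end{proof}

The double integral in Lemma \ref{virial} could be of size $\Ga^2$ at a given time. The lemma says that it averages out.

\begin{lem}[Contraction]\label{contr}
For $0\le t\le t_1$,
\[
\iint\log\frac a{|d|}\;\mu\mu\ge\Ga^2\Big(\frac12\log\big(MR(t)\big)-1\Big).
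\]
\end{lem}

\begin{proof}
Let $\psi$ be the stream function of $\mu$, and let $\cE=\frac12\iint G\,\mu\mu$. On $\cD$ we have $|\psi|\prec\Ga$, $|\nb\psi|\prec\Ga^{-2}$ and $|\cL\psi|=r\mu\prec\Ga^{-5}$. Since $\cE'=\int\psi\,\pd_t\mu$, we may use \eqref{mu} with $\psi$ frozen in time. The self-induced term disappears, because $\cK[\mu]\cdot\nb\psi=0$. With $b=W+h$, we find
\[
\cE'=\frac12\iint\dot G\,\mu\mu+O(\Ga^5),
\]
where a dot denotes the derivation $b(x)\cdot\nb_x+b(x')\cdot\nb_{x'}$.

Let $\epsilon=\Ga+|x-X|+|x'-X|$. On $\cD\times\cD$, by \eqref{dec},
\[
\frac{\dot r}r=\kappa+O_\prec(\epsilon),\qquad b(x)-b(x')=Sd+O_\prec(\epsilon|d|),
\]
and the first relation holds for $r'$ too. For $s=|d|^2/(rr')$ this gives
\[
\frac{\dot s}s=2\hat d\cdot S\hat d-2\kappa+O_\prec(\epsilon)=2\hat d\cdot S^0\hat d-3\kappa+O_\prec(\epsilon).
\]
Hence, by \eqref{G},
\begin{align*}
\dot G&=\kappa G+\frac R{4\pi}\big(3\kappa-2\hat d\cdot S^0\hat d\big)+O_\prec\big(\epsilon(1+|\log|d||)\big),\\
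G&=\frac R{2\pi}\Big(\log\frac{8R}{|d|}-2\Big)+O_\prec\big(\epsilon(1+|\log|d||)\big).
\end{align*}
Lemma \ref{virial} gives $\int|y|\mu\prec\Ga^2$. Together with \eqref{log}, this shows that both errors contribute $O_\prec(\Ga^3)$ after integration against $\mu\mu$. Since $R'=\kappa R$, we obtain
\begin{align}
\Big(\frac\cE R\Big)'&=\frac{3\Ga^2}{8\pi}\kappa-\frac1{4\pi}\iint\hat d\cdot S^0\hat d\;\mu\mu+O_\prec(\Ga^3),\label{E1}\\
\frac\cE R&=\frac{\Ga^2}{4\pi}\Big(\log\frac{8R}a-2\Big)+\frac1{4\pi}\iint\log\frac a{|d|}\;\mu\mu+O_\prec(\Ga^3).\label{E2}
\end{align}
Integrate \eqref{E1}, using Lemma \ref{virial} and $\int_0^t\kappa=\log(MR)$. Comparing with \eqref{E2}, we get
\[
\iint\log\frac a{|d|}\;\mu\mu\,\bigg|_0^t=\Big(\frac32-1\Big)\Ga^2\log(MR)+O_\prec(\Ga^3).
\]
At $t=0$ the double integral is at least $-\Ga^2\log2$.
\end{proof}

\begin{prop}[Amplification]\label{amp}
Let $M$ be large and $\vartheta t_1\le t\le t_1$.

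\textup{(a)} If $3<p<\infty$, then $\|U(t)\|_{L^p(B_{t_1+4})}\ge c_pM^{1/8}$.

\textup{(b)} If $p=\infty$ and $0<\varrho\le\nu$, then $B_{t_1+4}$ contains a ball of radius $\varrho$ on which the mean of $|U(t)|$ is at least $M^{1/8}$.
\end{prop}

\begin{proof}
Suppose that, for some $N\ge1$,
\begin{equation}\label{frost}
\int_{D(x,s)}\mu\le Ns^\theta\qquad\text{for all }x\in\operatorname{supp}\mu,\quad 0<s\le a .
\end{equation}
Since $a^\theta=\Ga$, for such $x$ we have
\[
\int\log_+\frac a{|d|}\,\mu(x')\le\int_0^a\min(\Ga,Ns^\theta)\frac{ds}s=\frac\Ga\theta(1+\log N).
\]
Lemma \ref{contr} therefore forces
\begin{equation}\label{N}
N\ge e^{-2}(MR)^{\theta/2}.
\end{equation}

The total vorticity is at least $\mu$ everywhere. Apply Stokes' theorem on circles with radii between $s$ and $2s$, and average over the radius. This gives
\begin{equation}\label{stokes}
\int_{D(x,s)}\mu\le\frac1s\int_{D(x,2s)}|u+e_3|\,dr\,dz .
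\end{equation}
Here $r\approx R$ on the disk, and $u+e_3$ is a translate of $U$.

For (a), H\"older's inequality in \eqref{stokes} gives \eqref{frost} with $N=1+CR^{-1/p}\|U\|_{L^p(B_{t_1+4})}$. Recall that $R\ge M^{-1/12}$ and $\theta>1/3$. By \eqref{N},
\[
\|U\|_{L^p(B_{t_1+4})}\ge cR^{1/p}(MR)^{\theta/2}=cR^{1/2}M^{\theta/2}\ge cM^{1/8}.
\]

For (b), we have $\theta=1$ and $a=\Ga$. Let $N_0$ be the supremum of the means in question. If $s\ge\varrho$, cover the solid torus over $D(x,2s)$ by $CRs^2\varrho^{-3}$ balls of radius $\varrho$. This bounds the right side of \eqref{stokes} by $CN_0s$. If $s<\varrho$, the left side is at most $CM\Ga^{-1}s^2\le s$, by \eqref{max}. So \eqref{frost} holds with $N=1+CN_0$, and \eqref{N} gives $N_0\ge cM^{11/24}>M^{1/8}$.
\end{proof}

\section{Unbounded global solutions}\label{sec5}

We now return to viscosity one. We use the following results on local energy solutions with $f=0$.

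First, let $A_\varrho=\sup_x\int_{B_\varrho(x)}|u_0|^2$. Every $u\in\cN(u_0)$ satisfies
\begin{equation}\label{JS}
\sup_{t\le T}\sup_x\int_{B_\varrho(x)}|u|^2+\sup_x\int_0^T\!\!\int_{B_\varrho(x)}|\nb u|^2\le CA_\varrho,\qquad T=c\min(\varrho^2,\varrho^4A_\varrho^{-2});
\end{equation}
see \cite{JS} and \cite[Lemma 2.1]{BT}. Second, if $u_0\in E^2$ and some local energy solution with data $u_0$ belongs to $C([0,T);L^\infty)$, then it is the only uniformly local one on $[0,T)$ \cite[Theorem 1.9]{BT}.

\begin{lem}[Building blocks]\label{block}
Let $3<p<\infty$ and $Y=L^p$, or let $p=p_0:=72(30K+\frac1{12})$ and $Y=L^2_\uloc$. For each large $M$ there are a ball $\mathcal B$, a time $T(M)$, and a global axisymmetric solution $b\in\bigcap_mC([0,\infty);H^m)$ of \eqref{NS} without swirl, such that
\[
\|b(0)\|_{W^{m,p}}\le C_mM^{-1/24}\quad(m\ge0),\qquad \|1_{\mathcal B}\,b(t)\|_Y\ge cM^{1/24}\quad(\vartheta T\le t\le T).
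\]
The function $T(M)$ is continuous, and $M\le T(M)\le M^{C}$. The constants depend on $p$ but not on $M$.
\end{lem}

\begin{proof}
If $AL\nu=1$, then $b(x,t)=A\,U(x/L,At/L)$ solves \eqref{NS} with viscosity one. Put $T=\nu L^2t_1$ and $\mathcal B=B_{L(t_1+4)}$.

For $Y=L^p$, use the solution $U$ of Section \ref{sec2} with this $p$. Define $L$ by $L^{1-3/p}=M^{1/12}/\nu$, which is possible with $L\ge1/\nu$ because $p>3$. Then $AL^{3/p}=M^{-1/12}$. The claims follow from \eqref{data} and Proposition \ref{amp}(a).

For $Y=L^2_\uloc$, use the solution $U$ with $\theta=1$. Take $A=M^{-1/12}$ and $L=M^{1/12}/\nu$. Then $AL^{3/p_0}=M^{-1/24}$. Apply \eqref{data} with $q=p_0$, and Proposition \ref{amp}(b) with $\varrho=1/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p$ and $Y$ as in Lemma \ref{block}, and let $n_0$ be large. For $n\ge n_0$, choose $M_n$ with $T(M_n)=T_n:=\vartheta^{-n}$. Then $M_n\ge T_n^{1/C}$, so $\sum M_n^{-1/24}<\infty$. Let $b_n$ and $\mathcal B_n$ be the corresponding block and ball, translated by $z_ne_3$. Let $u^{(n)}$ be the global smooth solution with data $\sum_{k=n_0}^nb_k(0)$, and set $u^{(n_0-1)}=0$. All these flows have the same axis and no swirl. Put
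\[
r_n=u^{(n)}-u^{(n-1)}-b_n .
\]

We choose $z_n$ inductively. As $z_n\to\infty$, the product $u^{(n-1)}\otimes b_n$ tends to zero in $C([0,T_n];H^m)$ for every $m$. The $H^m$ norms of the two factors do not change. Since $r_n(0)=0$, the usual $H^m$ energy estimate shows that $r_n\to0$ in $C([0,T_n];H^m)$. We may therefore fix $z_n$ so that, for $t\le T_n$,
\begin{equation}\label{sep}
\|r_n(t)\|_{H^n}+\|u^{(n-1)}(t)\|_{H^2(\mathcal B_n)}+\sum_{k<n}\|b_n(t)\|_{H^2(\mathcal B_k)}\le2^{-n}.
\end{equation}

Fix $T$ and $m\ge1$. By the local theory in $L^p$ for $p>3$ \cite{Giga}, a solution with sufficiently small data in $W^{m,p}$ stays within a constant multiple of its initial norm on $[0,T]$. Hence $\|b_n\|_{C([0,T];W^{m,p})}\le C_mM_n^{-1/24}$ for large $n$. Together with \eqref{sep}, this shows that $u^{(n)}$ converges in $C([0,T];W^{m,p})$.

The limit $u$ is a global smooth solution, with pressure $\mathcal R_i\mathcal R_j(u_iu_j)$. It belongs to $\cN(u_0)$, and by the uniqueness result quoted above it is the only element. Its datum is as small as we wish when $n_0$ is large.

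Let $T_{n-1}\le t\le T_n$. We have
\[
u-b_n=u^{(n-1)}+\sum_{k\ge n}r_k+\sum_{k>n}b_k .
\]
By \eqref{sep}, the right side is bounded in $H^2(\mathcal B_n)$ by an absolute constant. Therefore
\[
\|u(t)\|_Y\ge cM_n^{1/24}-C\ge c\,t^{1/(24C)}-C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Let $Y_\sigma$ be the space of divergence-free fields in $Y$. The divergence-free test fields are dense in $Y_\sigma$; for $E^2$ see \cite[Lemma 2.5]{BCT}. Let $\mathcal G_N$ be the set of $u_0\in Y_\sigma$ such that every $u\in\cN(u_0)$ has $\|u(t)\|_Y>N$ at some time $t>N$. It suffices to show that the interior of each $\mathcal G_N$ is dense.

Let $v_0$ be a divergence-free test field, and let $\varepsilon>0$. Lemma \ref{block} gives a block $b$ and a time $T>N$ with $\|b(0)\|_Y<\varepsilon$ and $\|b(T)\|_Y>N$. We claim that, for some $j$, the ball of radius $1/j$ about $v_0+b(\cdot-je_3,0)$ lies in $\mathcal G_N$.

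Suppose not. After translation, we obtain local energy solutions $u^j$ with $\|u^j(T)\|_Y\le N$ and
\[
u^j(0)=b(0)+v_0(\cdot+je_3)+g_j,\qquad\|g_j\|_Y\le1/j .
\]
For these data, $A_\varrho\le C(b,v_0)+C\varrho^3j^{-2}$. Fix $\varrho$ large, and then let $j$ be large. Then \eqref{JS} holds on $[0,T+1]$, uniformly in $j$.

By the standard compactness of local energy solutions \cite{KS,BT}, a subsequence converges, weakly in $L^2_\loc$ at each time, to a uniformly local solution with data $b(0)$. This limit is $b$, by uniqueness. Lower semicontinuity gives $\|b(T)\|_Y\le N$, a contradiction.
\end{proof}

\section{Late singularities}\label{sec6}

We use the following theorem of \cite{OAI}, in the form given in \cite[Corollary 1.3]{LeiRen}.

\begin{thm}\label{blow}
There are $\rho_0>0$, a force $\Phi\in C_c^\infty(\R^3\times(0,\infty))$, and a smooth solution $(V,Q)$ of \eqref{NS} with this force on $\R^3\times[0,1)$, with the following properties. The fields $V$, $Q$ and $\Phi$ are supported in $B_{\rho_0}$. Moreover $V\in L^\infty(0,1;L^2)\cap L^2(0,1;H^1)$, and $\|V(t)\|_\infty\to\infty$ as $t\to1$.
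\end{thm}

By compactness, $V$ has a singular point at time $1$. Integrating the equation gives $\int\Phi\,dx=0$ for $t<1$.

Call $(u,P,g)$ \emph{admissible} if $(u,P)$ is a suitable weak solution in $L^\infty(0,\infty;L^2)\cap L^2(0,\infty;\dot H^1)$, with force $g$ and data in $C_c^\infty$, and if the following hold. The force belongs to $\bigcap_mL^\infty_tH^m$, has bounded support in space-time, and satisfies $\int g\,dx=0$. The pressure is
\[
P=\mathcal R_i\mathcal R_j(u_iu_j)+\Delta^{-1}\nb\cdot g.
\]
The next lemma inserts a singularity far away. The device of removing the background flow by cutting off a vector potential is also used in \cite{CCN}.

\begin{lem}[Adding a singular point]\label{add}
Let $(u,P,g)$ be admissible, with $g=0$ for $t>T'$, and let $n\in\mathbb N$. There is $L_0$ with the following property. Let $L\ge L_0$ and $0<\tau<1$, with $T=\tau L^2>T'$. Let $|y|\ge(4\rho_0+6)L$, and put $B=B_{2\rho_0L}(y)$. Then there is an admissible triple $(\tilde u,\tilde P,\tilde g)$ such that:
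\begin{enumerate}
\item[\rm(i)] $\tilde u=u$ outside $B$ for $t\le T$, and $\tilde g=0$ for $t>T$;
\item[\rm(ii)] $\tilde u(x,0)=u(x,0)+L^{-1}V((x-y)/L,1-\tau)$, and $\tilde u$ has a singular point in $B\times\{T\}$;
\item[\rm(iii)] $\int_B|\tilde u|^2\le CL$ for $t\le T$, and $\|\tilde g-g\|_{L^\infty_tH^m}\le C_mL^{-3/2}$ for $m\le n$.
\end{enumerate}
The constants $C$ and $C_m$ depend only on the solution in Theorem \ref{blow}.
\end{lem}

\begin{proof}
Rescale to $u^L=Lu(Lx,L^2t)$ and $P^L=L^2P(Lx,L^2t)$. The energy and the total dissipation of $u^L$ are $O(1/L)$. Since $g$ has mean zero, its contribution to $P^L$ is $O(1/L)$ on $\{|x|>1\}$, together with all spatial derivatives.

For large $L$, the pair $(u^L,P^L)$, extended by zero to $t<0$, is a suitable solution of the unforced equations in $\{|x|>1\}$. The integrals of $|u^L|^3+|P^L|^{3/2}$ over unit cylinders in that region tend to zero uniformly. By the $\varepsilon$-regularity criterion \cite{CKN,Lin}, stated with derivative bounds in \cite[Lemma 6.1]{BCT}, $u^L$ and all its spatial derivatives tend to zero uniformly on $\{|x|\ge2\}\times[0,1]$. By the formula for the pressure, the same holds for $\nb P^L$ on $\{|x|\ge3\}\times[0,1]$. By the equation, it then holds there for $\pd_tu^L$.

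Let $y'=y/L$. On $B_{2\rho_0}(y')\subset\{|x|\ge3\}$ we have $u^L=\curl\mathcal A$, where
\[
\mathcal A(x)=\int_0^1s\,u^L(y'+s(x-y'))\times(x-y')\,ds .
\]
Take $\chi_0\in C_c^\infty(B_{2\rho_0})$ equal to $1$ on $B_{\rho_0}$. For $0\le t<\tau$ define
\begin{align*}
\tilde u^L&=u^L-\curl\big(\chi_0(x-y')\mathcal A\big)+V(x-y',1-\tau+t),\\
\tilde P^L&=P^L+Q(x-y',1-\tau+t).
\end{align*}
The first two terms of $\tilde u^L$ cancel on the support of the third. So this pair solves \eqref{NS}, and its force differs from the old one by the translate of $\Phi$ and by a term supported in $B_{2\rho_0}(y')$. That term has mean zero, and it tends to zero in each $L^\infty_tH^m$ as $L\to\infty$, uniformly in $y'$ and $\tau$.

Near this ball the new solution is smooth in $x$ and locally Lipschitz in $t<\tau$. Elsewhere it is unchanged. Hence it is suitable. Also $\mathcal A(0)=0$, because $u^L(0)$ vanishes on the ball.

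As $t\to\tau$, $\tilde u^L(t)$ has a weak limit in $L^2$. Continue from that limit by a suitable Leray solution of the unforced equations \cite{CKN}. The local energy inequality holds across $t=\tau$, by weak lower semicontinuity before that time and strong attainment of the data after it. Scaling back gives (i)--(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{late}]
Start from the zero solution, and apply Lemma \ref{add} repeatedly, with $n=k$ and parameters $L_k,\tau_k,y_k$ at step $k$. We require $T_k=\tau_kL_k^2\ge k$ and $L_k\ge2^k$. We also require that the $k$-th ball lie outside a ball about the origin which contains all the earlier ones. These conditions hold whenever $L_k$ and $T_k$ are large enough.

The resulting solutions $u_k$ are eventually independent of $k$ on each compact subset of $\R^3\times[0,\infty)$. Their limit $u$ has smooth data, and it has a singular point $(x_k,T_k)$ with $|y_k|/2\le|x_k|\le2|y_k|$ for every $k$. The forces converge to some $g$. Let $f$ be the Leray projection of $g$, and absorb the gradient part in the pressure. By (iii),
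\begin{equation}\label{force}
\|f(t)\|_{H^m}\le C_m\sum_{k:\,T_k\ge t}L_k^{-3/2}.
\end{equation}
The finitely many terms with $k<m$ only affect $C_m$. The pressure formula in Definition \ref{def} holds for each $u_k$. It passes to the limit, because (iii) bounds the contribution of the $k$-th ball by $CL_k|y_k|^{-4}$, which is summable. Thus $u$ is a local energy solution. It remains to choose the parameters.

(a) Since $\nb V\in L^2(\R^3\times(0,1))$, there are arbitrarily small $\tau$ with $\|\nb V(1-\tau)\|_2^2\le1/\tau$. For these, the Gagliardo-Nirenberg inequality gives
\[
\|V(1-\tau)\|_p\le C\tau^{-3(p-2)/(4p)}.
\]
Let $\beta_p=\frac{4(p-3)}{3(p-2)}\le1$, and note that $\frac3{4-2\beta_p}=\frac{9(p-2)}{4p}$. Choose $0<\beta<\beta_p$ with $\sigma<\frac3{4-2\beta}$, and define $L$ by $\tau=L^{-\beta}$. The added datum has $L^p$ norm at most
\[
CL^{-\frac{p-3}p+\beta\frac{3(p-2)}{4p}},
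\]
which tends to zero as $L\to\infty$. Also $T=L^{2-\beta}$, so $L^{-3/2}=T^{-3/(4-2\beta)}$. Choose $\tau_k$ so small that the added datum has norm at most $2^{-k}$ and $L_k^{-3/2}\le2^{-k}T_k^{-\sigma}$. Then $u_0\in L^p$, and \eqref{force} gives the stated decay.

(b) Let $\varepsilon_k=2^{-k}(4\rho_0+6)^{-1}$. Put $\tau_k=\varepsilon_k$ and $L_k=\varepsilon_k|y_k|^q$, where $|y_k|$ is so large that $\eta(r)\le\varepsilon_k^3/4$ for $r\ge|y_k|/2$. Then
\[
T_k=\varepsilon_k^3|y_k|^{2q}\ge\eta(|x_k|)\,|x_k|^{2q}.
\]
The $k$-th added datum has energy at most $C\varepsilon_k|y_k|^q$ and is supported in $\{|x|\ge|y_k|/2\}$. Since $\sum\varepsilon_k<\infty$, we get $u_0\in\mathring M^{2,q}$. Finally $L_k^{-3/2}=\varepsilon_k^{3/4}T_k^{-3/4}$, so \eqref{force} gives $\|f(t)\|_{H^m}=o(t^{-3/4})$.
\end{proof}

\end{document}
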